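\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Transition solutions of nonlinear Stefan problems]{Transition solutions of nonlinear Stefan problems: Short proofs of convergence and propagation speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper revisits the work of Du, Lou and Zhou \cite{DLZ} on the equation $u_t=u_{xx}+f(u)$ in an interval $(g(t),h(t))$ whose end points obey the Stefan condition. They proved that, at the threshold between spreading and vanishing, $h(t)$ and $-g(t)$ equal $\lambda_0\ln t+O(1)$ for bistable $f$ and $2\xi_0\sqrt t\,[1+o(1)]$ for combustion $f$. We derive both laws from the definition of transition without counting zeros. The first comes from one integral identity, which also identifies the limit of the $O(1)$ term. The second comes from the estimate $\sup_x x^2f(u(t,x))\to0$, which we obtain from one explicit lower solution. We also shorten the proof of their convergence theorem for general $f$ by means of Sard's theorem.
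\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to give simpler proofs of the two theorems of Du, Lou and Zhou \cite{DLZ}, under the original hypotheses. These theorems concern the problem
\begin{equation}\label{p}
\left\{
\begin{array}{ll}
u_t=u_{xx}+f(u), & g(t)<x<h(t),\ t>0,\\
u(t,g(t))=0,\quad g'(t)=-\mu u_x(t,g(t)), & t>0,\\
u(t,h(t))=0,\quad h'(t)=-\mu u_x(t,h(t)), & t>0,\\
-g(0)=h(0)=h_0,\quad u(0,x)=u_0(x), & |x|\le h_0.
\end{array}
\right.
\end{equation}
Throughout, $\mu,h_0>0$, $f\in C^1([0,\infty))$ and $f(0)=0$. The datum $u_0\in C^2([-h_0,h_0])$ is positive in $(-h_0,h_0)$ and has simple zeros at $\pm h_0$.

We first collect what we need from Du and Lou \cite{DLou}. Problem \eqref{p} has a unique classical solution. For $t>0$ the function $u$ is $C^{1,2}$ up to the free boundaries and positive between them, and $g,h$ are $C^1$ with $g'<0<h'$. We only consider global bounded solutions, and we set $u=0$ outside $[g(t),h(t)]$. A reflection argument \cite[Lemma 2.8]{DLou} shows that
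\begin{equation}\label{mono}
u(t,\cdot)\mbox{ is nondecreasing on $(-\infty,-h_0]$ and nonincreasing on $[h_0,\infty)$.}
\end{equation}

\smallskip
\noindent{\bf Theorem A} (\cite[Theorem 1.1]{DLou}). {\it For a global bounded solution, either $g,h$ stay bounded and $u\to0$, or $-g(t),h(t)\to\infty$. In the second case, locally uniformly in $x$, either $u$ tends to a constant or
\begin{equation}\label{gamma}
u(t,x)-v(x+\gamma(t))\to0\quad\mbox{as }t\to\infty.
\end{equation}
Here $\gamma:[0,\infty)\to[-h_0,h_0]$ is continuous, and $v$ is an even positive solution of $v''+f(v)=0$ on $\R$ with $v'<0$ on $(0,\infty)$.}
\smallskip

The first theorem of \cite{DLZ} settles a conjecture of \cite{DLou}.

\begin{thm}\label{conv}
In the case \eqref{gamma} of Theorem {\rm A}, $\gamma(t)$ has a limit $x_0\in[-h_0,h_0]$. Thus $u(t,x)\to v(x+x_0)$ locally uniformly as $t\to\infty$.
\end{thm}

The second and principal theorem deals with two classes of nonlinearities. In both, $f'(1)<0$, $f<0$ on $(1,\infty)$, and $f>0$ on $(\theta,1)$ for some $\theta\in(0,1)$. Such an $f$ is {\bf bistable} if
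\[
f<0\mbox{ on }(0,\theta),\qquad f'(0)<0,\qquad \int_0^1f(s)\,ds>0,
\]
and it is of {\bf combustion type} if, for some $\delta\in(0,1-\theta)$,
\begin{equation}\label{combus}
f=0\mbox{ on }[0,\theta],\qquad f\mbox{ is nondecreasing on }[\theta,\theta+\delta].
\end{equation}

\smallskip
\noindent{\bf Theorem B} (\cite[Theorems 1.3 and 1.4]{DLou}). {\it For these two classes the solution is global and bounded. Either it spreads {\rm(}$u\to1$ locally uniformly{\rm)}, or it vanishes {\rm(}$u\to0$ uniformly{\rm)}, or {\bf transition} occurs. Transition means that $-g(t),h(t)\to\infty$ and
\begin{itemize}
\item[(i)] for bistable $f$, \eqref{gamma} holds with $v=V$, the unique even positive solution of $V''+f(V)=0$ with $V(\pm\infty)=0$;
\item[(ii)] for $f$ of combustion type, $u\to\theta$ locally uniformly.
\end{itemize}}

\begin{thm}\label{speed}
Assume that transition occurs.
\begin{itemize}
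\item[(i)] Let $f$ be bistable and of class $C^{1+\alpha}$ near $0$ for some $\alpha\in(0,1)$. Put $\lambda_0=[-f'(0)]^{-1/2}$. Then, as $t\to\infty$,
\begin{equation}\label{log}
h(t),\ -g(t)=\lambda_0\ln t+O(1).
\end{equation}
In fact, with $x_0$ as in Theorem \ref{conv} and a constant $c_0=c_0(f,\mu)$,
\begin{equation}\label{sharp}
h(t)-\lambda_0\ln t\to c_0-x_0,\qquad -g(t)-\lambda_0\ln t\to c_0+x_0.
\end{equation}
\item[(ii)] Let $f$ be of combustion type. Then, as $t\to\infty$,
\[
h(t),\ -g(t)=2\xi_0\sqrt t\,[1+o(1)],
\]
where $\xi_0$ is the positive root of
\begin{equation}\label{xi0}
2\xi_0e^{\xi_0^2}\int_0^{\xi_0}e^{-s^2}ds=\mu\theta.
\end{equation}
\end{itemize}
\end{thm}

This is \cite[Theorem 1.2]{DLZ} with the addition of \eqref{sharp}, a refinement of the kind that the techniques there were not expected to reach. The value of $c_0$ is given in \eqref{c0}.

Problem \eqref{p} was proposed by Du and Lin \cite{DLin}, with logistic $f$, as a model of biological invasion. The hardest part of \cite{DLZ} is the combustion case. There the problem is reduced to symmetric data, by zero counting and the sharp threshold theorem. The point where $u=\theta$ is then shown to be $o(h(t))$, by classifying all the sign patterns of $u-V_b$ for a family of steady states $V_b$ and by a continuation in $b$. Lei, Matsuzawa, Peng and Zhou \cite{LMPZ} used this classification, and the theorem itself, to bound the error term when $f(u)=(u-\theta)^p$ just above $\theta$. Analogues for the porous medium equation are due to Lou and Zhou \cite{LZ} and to Liu and Wu \cite{LW}; the latter paper again works with these sign patterns.

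We need none of these steps, because we estimate the size of the reaction instead of locating the level $\theta$. If $x^2f(u(t,x))$ is not small at some point, then by \eqref{mono} the reaction is at least as strong on an interval of length comparable to $|x|$. An explicit lower solution shows that this raises $u$ a definite amount above $\theta$, which is impossible for large $t$. Once $x^2f(u)$ is small, the reaction is absorbed by a small shift of Neumann's similarity solution of the classical Stefan problem. The shifted profile is taken from \cite[Proposition 4.2]{DLZ}; the new ingredient is Lemma \ref{key}.

In the bistable case, one identity with an exponential weight replaces the upper and lower solutions of \cite{DLZ}. It is modelled on the classical mass and moment identities for Stefan problems; see \cite{DLin,CQW} for related uses. For Theorem \ref{conv} we follow \cite{DLZ} in counting the zeros of $u(t,a+x)-u(t,a-x)$, a device that goes back to Chen and Matano \cite{CM}. The difficulty is that zeros may reach the moving boundary. In \cite{DLZ}, and more generally in Lou \cite{Lou}, this is handled by tracking the curves of zeros with the help of unique continuation. We observe that for almost every $a$ all boundary zeros are simple, and then no tracking is needed.

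Section 2 contains the proof of Theorem \ref{conv}. Sections 3 and 4 treat the two parts of Theorem \ref{speed}, and they are independent of Section 2 except for \eqref{sharp}. Since $(u(t,-x),-h(t),-g(t))$ solves a problem of the same form, with $\gamma$ replaced by $-\gamma$, it suffices to prove Theorem \ref{speed} for $h$.

\section{Generic Reflections and Convergence}

We use two classical results. One is Sard's theorem \cite{Sard}: the critical values of a $C^1$ function of one variable form a null set. The other is due to Angenent.

\begin{lem}[{\cite[Theorems C and D]{Ang}}]\label{ang}
Let $J$ be an open interval, and let $w$ be a bounded classical solution of $w_t=w_{xx}+c(t,x)w$ on $J\times[-\rho,\rho]$, with $c$ bounded and $w(t,\pm\rho)\ne0$ for $t\in J$. Then the number $z(t)$ of zeros of $w(t,\cdot)$ is finite and nonincreasing. If $w(s,\cdot)$ has a multiple zero, then $z(t_1)>z(t_2)$ whenever $t_1<s<t_2$ in $J$.
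\end{lem}

\begin{proof}[Proof of Theorem \ref{conv}]
Suppose that $\gamma$ has no limit, and let $m=(g+h)/2$. By Sard's theorem there is $a\in(-h_0,h_0)$ such that
\[
\liminf_{t\to\infty}\gamma(t)<-a<\limsup_{t\to\infty}\gamma(t),
\qquad m'(t)\ne0\ \mbox{ whenever }m(t)=a.
\]
By interior parabolic estimates, \eqref{gamma} holds in $C^1_{loc}$, so $u_x(t,a)-v'(a+\gamma(t))\to0$. As $a+\gamma(t)$ has both a positive and a negative limit point, so does $u_x(t,a)$. Hence
\begin{equation}\label{often}
u_x(s,a)=0\quad\mbox{for arbitrarily large }s.
\end{equation}

Put $r(t)=\min\{h(t)-a,\,a-g(t)\}$ and
\[
w(t,x)=u(t,a+x)-u(t,a-x),\qquad |x|\le r(t).
\]
This function is odd in $x$ and solves $w_t=w_{xx}+cw$ with $c$ bounded. Since $u$ is positive exactly between the free boundaries,
\begin{equation}\label{sign}
\operatorname{sgn}w(t,r(t))=\operatorname{sgn}(m(t)-a).
\end{equation}

\noindent{\bf Claim:} {\it For each $s>0$ there are $\rho>0$ and an open interval $J\ni s$ on which $\rho<r(t)$, $w(t,\rho)\ne0$, and the number $n(t)$ of zeros of $w(t,\cdot)$ in $[\rho,r(t)]$ is finite and nonincreasing.}

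If $m(s)\ne a$, then \eqref{sign} and continuity give the claim with $n\equiv0$. If $m(s)=a$, the Stefan conditions give
\[
w_x(s,r(s))=u_x(s,h(s))+u_x(s,g(s))=-2m'(s)/\mu\ne0.
\]
Let $m'(s)>0$; in the other case the same argument applies to $-w$ and $a-m$. Choose $\rho<r(s)$ close to $r(s)$, and $J$ short, so that $\rho<r(t)$ and $w_x(t,\cdot)<0$ on $[\rho,r(t)]$ for $t\in J$. Then $w(s,\rho)>w(s,r(s))=0$. After shortening $J$, we have $w(t,\rho)>0$ and $\operatorname{sgn}(m(t)-a)=\operatorname{sgn}(t-s)$ on $J$. By \eqref{sign}, $n(t)=1$ for $t\le s$ and $n(t)=0$ for $t>s$. The claim follows.

Let $Z(t)$ count the zeros of $w(t,\cdot)$ in $[-r(t),r(t)]$. On $J$ we have $Z=z+2n$, with $z$ as in Lemma \ref{ang}. Thus $Z$ is finite and nonincreasing near every $s>0$, and therefore on $(0,\infty)$. At each time in \eqref{often}, $x=0$ is a multiple zero of $w$, so $Z$ drops across that time. A nonnegative integer cannot drop infinitely often, and we have reached a contradiction.
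\end{proof}

\section{Speed of the Free Boundary in the Bistable Transition Case}

Here we prove Theorem \ref{speed}(i). Write $k=1/\lambda_0$ and $F(s)=f(s)+k^2s$. Since $F(0)=F'(0)=0$ and $f'$ is H\"older continuous near $0$,
\begin{equation}\label{F}
|F(s)|\le Cs^{1+\alpha}\quad\mbox{for }0\le s\le\sup u.
\end{equation}
The letter $C$ denotes constants independent of $t$ and $x$. The proof has three steps.

\smallskip
\noindent{\bf Step 1:} {\it A rough decay estimate.}

Fix $\beta$ with $k/(1+\alpha)<\beta<k$, and $\sigma>0$ with $f(s)\le-\beta^2s$ on $[0,\sigma]$. By \eqref{gamma}, \eqref{mono} and $V(\pm\infty)=0$, there are $X,T>0$ such that $u\le\sigma$ for $|x|\ge X$, $t\ge T$. Enlarge $X$ so that $X>\max\{h(T),-g(T)\}$.

On the set $\{t\ge T,\ X\le x\le h(t)\}$, which does not meet $\{t=T\}$, we have $u_t-u_{xx}+\beta^2u\le0$. The function $\sigma e^{-\beta(x-X)}$ solves the corresponding equation and dominates $u$ at $x=X$ and at $x=h(t)$. By the maximum principle it dominates $u$ on the whole set. Arguing likewise on the left, we get
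\begin{equation}\label{decay}
u(t,x)\le Ce^{-\beta|x|}\quad(t\ge T,\ x\in\R),\qquad V(x)\le Ce^{-\beta|x|}.
\end{equation}
The second bound follows from the first, because $u(t,x-\gamma(t))\to V(x)$ and $|\gamma|\le h_0$.

\smallskip
\noindent{\bf Step 2:} {\it The number $B:=\int_\R F(V(x))e^{kx}dx$ is positive.}

The integral converges by \eqref{F} and \eqref{decay}, since $(1+\alpha)\beta>k$. Let $N=(kV-V')e^{kx}$. Then $N'=F(V)e^{kx}$, and $N(-\infty)=0$ because $V$ and $V'$ are bounded. So $B=N(+\infty)$. For $x\ge0$ we have $V'\le0$, whence $N\ge kVe^{kx}>0$ and
\[
|(\ln N)'|\le CV^\alpha\le Ce^{-\alpha\beta x}.
\]
Therefore $\ln N$ has a finite limit at $+\infty$, and $B>0$.

\smallskip
\noindent{\bf Step 3:} {\it A weighted identity, and the conclusion.}

Define
\[
I(t)=\int_{g(t)}^{h(t)}u(t,x)e^{kx}dx+\frac{e^{kh(t)}-e^{kg(t)}}{\mu k}.
\]
By \eqref{decay} the integral is $O(e^{(k-\beta)h(t)})$. Since $h(t)\to\infty$ and $g<0$,
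\begin{equation}\label{Ih}
\mu kI(t)=e^{kh(t)}[1+o(1)].
\end{equation}
Two integrations by parts and the boundary conditions give
\[
\int_g^hu_{xx}e^{kx}dx=-\frac{h'e^{kh}-g'e^{kg}}{\mu}+k^2\int_g^hue^{kx}dx.
\]
The boundary terms therefore cancel in $I'$, and
\[
I'(t)=\int_\R F(u(t,x))e^{kx}dx
=e^{-k\gamma(t)}\int_\R F\big(u(t,y-\gamma(t))\big)e^{ky}dy.
\]
The last integrand tends to $F(V(y))e^{ky}$. By \eqref{F} and \eqref{decay}, its modulus is at most $Ce^{-[(1+\alpha)\beta-k]|y|}$. By dominated convergence,
\[
I'(t)=e^{-k\gamma(t)}[B+o(1)].
\]
As $|\gamma|\le h_0$ and $B>0$, the ratio $I(t)/t$ eventually lies between two positive constants, and \eqref{Ih} gives \eqref{log}. If we also use $\gamma(t)\to x_0$, we obtain $e^{kh(t)}/t\to\mu kBe^{-kx_0}$. This is \eqref{sharp}, with
\begin{equation}\label{c0}
c_0=\lambda_0\ln(\mu B/\lambda_0).
\end{equation}
Theorem \ref{speed}(i) is proved. \qed

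\section{Speed of the Free Boundary in the Combustion Transition Case}

We now prove Theorem \ref{speed}(ii). Extend $f$ by zero to $(-\infty,0)$. By \eqref{combus}, $f$ is then $C^1$, and it is nonnegative and nondecreasing on $(-\infty,\theta+\delta]$. By \eqref{mono}, $u(t,\cdot)$ attains its maximum in $[-h_0,h_0]$, so
\begin{equation}\label{max}
\max_{x\in\R}u(t,x)\to\theta\quad\mbox{as }t\to\infty.
\end{equation}
In particular, $f(u)\ge0$ everywhere for large $t$.

\subsection{The key estimate}

\begin{lem}\label{key}
We have $\sup_{x\in\R}x^2f(u(t,x))\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
On $|x|\le5h_0$ this follows from \eqref{max}. By reflection it remains to treat $x\ge5h_0$. Fix $\epsilon\in(0,\delta/2)$, put $s_0=(\epsilon/9)^3$, and choose $T>0$ such that
\begin{equation}\label{T}
u(t,x)<\theta+\epsilon s_0\quad\mbox{for }t\ge T,\ x\in\R.
\end{equation}
We show that $x^2f(u(t,x))<50\epsilon$ for $t\ge T$ and $x\ge5h_0$.

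If this fails, there are $t_0\ge T$ and $R\ge h_0$ such that $a:=u(t_0,5R)$ satisfies
\[
R^2f(a)\ge2\epsilon.
\]
Then $\theta<a<\theta+\epsilon$ and $5R<h(t_0)$. Hence
\[
U(s,y):=u(t_0+R^2s,\,3R+Ry),\qquad 0\le s\le s_0,\ |y|\le2,
\]
is a positive solution of $U_s=U_{yy}+R^2f(U)$, and $U(0,\cdot)\ge a$ by \eqref{mono}. On the same rectangle define
\[
W(s,y)=a+\epsilon s-\zeta^3,\qquad
\zeta=\max\Big\{|y|-1+\frac9\epsilon s^{1/3},\,0\Big\}.
\]
Note that $a+\epsilon s<\theta+\delta<1$. At $s=0$ we have $W\le a\le U$. At $|y|=2$ we have $\zeta\ge1$, so $W<0<U$.

For $0<s<s_0$ the function $\zeta$ vanishes near $y=0$, so $W$ is $C^{1,2}$. With $q=\zeta s^{-1/3}\ge\zeta$, we compute
\[
W_s-W_{yy}=\epsilon-\frac{9q^2}{\epsilon}+6\zeta
\le\epsilon-\frac{9q^2}{\epsilon}+6q
=2\epsilon-\frac{(3q-\epsilon)^2}{\epsilon}.
\]
Where $W\ge a$, the right side is at most $2\epsilon\le R^2f(a)\le R^2f(W)$. Where $W<a$, we have $q>\epsilon^{1/3}>\epsilon$, so the right side is negative, while $f(W)\ge0$. Thus $W_s-W_{yy}\le R^2f(W)$ in both cases.

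The usual comparison principle now gives $U\ge W$ on the closed rectangle. In particular,
\[
U(s_0,0)\ge W(s_0,0)=a+\epsilon s_0>\theta+\epsilon s_0,
\]
contrary to \eqref{T}.
\end{proof}

\subsection{A comparison lemma}

The following is a variant of the standard comparison principle for Stefan problems (cf.\ \cite[Lemma 2.2]{DLou} and \cite[Lemma 2.2]{LMPZ}). We include its short proof.

\begin{lem}\label{comp}
Let $\ell,p_1,p_2\in C^1([T,\infty))$ with $\ell<p_2$. For $i=1,2$, let $v_i\ge0$ be a $C^{1,2}$ function on $D_i=\{t\ge T,\ \ell(t)\le x\le p_i(t)\}$ that vanishes where $x=p_i(t)$. Assume that
\begin{itemize}
\item[(a)] $(v_1)_t-(v_1)_{xx}<(v_2)_t-(v_2)_{xx}$ on $D_1\cap D_2$;
\item[(b)] $p_1(T)<p_2(T)$, and $v_1\le v_2$ at all points of $D_1\cap D_2$ with $t=T$ or $x=\ell(t)$;
\item[(c)] $p_1'+\mu(v_1)_x<p_2'+\mu(v_2)_x$ at any point where $x=p_1(t)=p_2(t)$.
\end{itemize}
Then $p_1<p_2$ on $[T,\infty)$.
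\end{lem}

\begin{proof}
Suppose that $p_1=p_2$ for the first time at $t_1>T$. Then $p_2'(t_1)\le p_1'(t_1)$. Consider $w=v_2-v_1$ on the compact set $D_1\cap\{t\le t_1\}\subset D_2$. A negative minimum could only occur where $t>T$ and $\ell(t)<x<p_1(t)$. There $w_t\le0\le w_{xx}$, which (a) forbids. So $w\ge0$. Since $w$ vanishes at $(t_1,p_1(t_1))$, we get $(v_2)_x\le(v_1)_x$ at that point, and (c) fails.
\end{proof}

\subsection{Estimate of $h(t)$}

Neumann's profile
\[
\Phi(z)=\frac{2\xi_0}{\mu}\int_z^{\xi_0}e^{\xi_0^2-s^2}ds,\qquad z\in\R,
\]
is strictly decreasing and satisfies $\Phi''=-2z\Phi'$ and $\Phi(\xi_0)=0$. By \eqref{xi0}, $\Phi(0)=\theta$. For $0<|\eta|<\xi_0$ set
\[
P(t,x)=\Phi(z),\qquad z=\frac{x}{2\sqrt t}-\eta,\qquad p(t)=2(\xi_0+\eta)\sqrt t.
\]
Then $P(t,p(t))=0$, and differentiation gives
\begin{equation}\label{P}
P_t-P_{xx}=\frac{\eta\,\xi_0}{\mu t}\,e^{\xi_0^2-z^2},\qquad
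p'(t)+\mu P_x(t,p(t))=\frac{\eta}{\sqrt t}.
\end{equation}
Both expressions have the sign of $\eta$.

\smallskip
\noindent{\bf Step 1:} {\it The lower bound.}

Let $-\xi_0<\eta<0$. For $0\le x\le p(t)$ we have $0\le P\le\Phi(-\eta)<\theta$. Choose $T$ such that, for $t\ge T$, $f(u)\ge0$ on $\R$ and $u>\Phi(-\eta)$ on $[0,p(1)]$. Take
\[
\ell=0,\qquad (v_1,p_1)=\big(P(t-T+1,x),\,p(t-T+1)\big),\qquad (v_2,p_2)=(u,h)
\]
in Lemma \ref{comp}. Conditions (a) and (c) follow from \eqref{P} and $f(u)\ge0$, and (b) follows from the choice of $T$. Hence
\begin{equation}\label{lower}
h(t)>2(\xi_0+\eta)\sqrt{t-T+1}\quad\mbox{for }t\ge T.
\end{equation}

\smallskip
\noindent{\bf Step 2:} {\it The upper bound.}

Let $0<\eta<\xi_0$. For $\eta\sqrt t\le x\le p(t)$ we have $-\eta/2\le z\le\xi_0$, so
\begin{equation}\label{room}
P_t-P_{xx}\ge\frac{\eta\,\xi_0}{\mu t}\ge\frac{\eta^3\xi_0}{\mu x^2},
\qquad P(t,\eta\sqrt t)=\Phi(-\eta/2)>\theta.
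\end{equation}
By Lemma \ref{key} and \eqref{max}, there is $T>0$ such that
\begin{equation}\label{small}
x^2f(u)<\frac{\eta^3\xi_0}{\mu},\qquad u<\Phi(-\eta/2)\qquad\mbox{for }t\ge T,\ x\in\R.
\end{equation}
Choose $\tau>0$ with $\eta\sqrt{T+\tau}>h(T)$, and take
\[
\ell=\eta\sqrt{t+\tau},\qquad (v_1,p_1)=(u,h),\qquad (v_2,p_2)=\big(P(t+\tau,x),\,p(t+\tau)\big).
\]
Then $p_1(T)<\ell(T)<p_2(T)$, so $D_1$ has no points with $t=T$. Conditions (a) and (b) now follow from \eqref{room} and \eqref{small}, and (c) follows from \eqref{P}. Lemma \ref{comp} yields
\begin{equation}\label{upper}
h(t)<2(\xi_0+\eta)\sqrt{t+\tau}\quad\mbox{for }t\ge T.
\end{equation}

Divide \eqref{lower} and \eqref{upper} by $\sqrt t$, let $t\to\infty$, and then let $\eta\to0$. We obtain $h(t)/\sqrt t\to2\xi_0$, which proves Theorem \ref{speed}(ii). \qed

\begin{thebibliography}{99}

\bibitem{Ang} S. B. Angenent, {\em The zero set of a solution of a parabolic equation}, J. Reine Angew. Math., 390 (1988), 79--96.

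\bibitem{CM} X.-Y. Chen and H. Matano, {\em Convergence, asymptotic periodicity, and finite-point blow-up in one-dimensional semilinear heat equations}, J. Differential Equations, 78 (1989), 160--190.

\bibitem{CQW} C. Cort\'azar, F. Quir\'os and N. Wolanski, {\em A free boundary problem of Stefan type with nonlocal diffusion}, arXiv:1805.02768.

\bibitem{DLin} Y. Du and Z. Lin, {\em Spreading-vanishing dichotomy in the diffusive logistic model with a free boundary}, SIAM J. Math. Anal., 42 (2010), 377--405.

\bibitem{DLou} Y. Du and B. Lou, {\em Spreading and vanishing in nonlinear diffusion problems with free boundaries}, J. Eur. Math. Soc., 17 (2015), 2673--2724; numbering as in arXiv:1301.5373.

\bibitem{DLZ} Y. Du, B. Lou and M. Zhou, {\em Nonlinear diffusion problems with free boundaries: Convergence, transition speed and zero number arguments}, SIAM J. Math. Anal., 47 (2015), 3555--3584; numbering as in arXiv:1501.06258.

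\bibitem{LMPZ} C. Lei, H. Matsuzawa, R. Peng and M. Zhou, {\em Refined estimates for the propagation speed of the transition solution to a free boundary problem with a nonlinearity of combustion type}, arXiv:1704.03953.

\bibitem{LW} S. Liu and F. Wu, {\em Refined estimates of the propagation speed in porous medium equation of combustion type}, arXiv:2605.13361.

\bibitem{Lou} B. Lou, {\em The zero number diminishing property under general boundary conditions}, arXiv:1809.00309.

\bibitem{LZ} B. Lou and M. Zhou, {\em Convergence of solutions of the porous medium equation with reactions}, arXiv:2211.00001.

\bibitem{Sard} A. Sard, {\em The measure of the critical values of differentiable maps}, Bull. Amer. Math. Soc., 48 (1942), 883--890.

\end{thebibliography}

\end{document}
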